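\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sol}{\textup{Sol}}

\title[Reflection quantum KZ equations and a Coxeter element]{Polynomial solutions of the reflection quantum KZ equations and a Coxeter element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Stokman and Vlaar determined, for generic parameters, when the reflection quantum KZ equations of the open XXZ spin-$\frac12$ chain have a nonzero Weyl group invariant Laurent polynomial solution, and expressed the solution through a nonsymmetric Koornwinder polynomial. We give a short elementary proof of their theorem. A product formula identifies the solutions with the permutation invariant eigenfunctions of a Coxeter element of the affine Hecke algebra. One extreme coefficient determines the possible eigenvalues, and a perturbation of one monomial shows that they all occur. The proof also shows that the existence criterion holds without any genericity assumption.
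\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Reflection quantum KZ equations}
The Heisenberg XXZ spin-$\frac12$ chain on $n$ sites with general reflecting boundaries comes with a system of $q$-difference equations for $(\C^2)^{\otimes n}$-valued functions, the reflection quantum Knizhnik--Zamolodchikov (KZ) equations. Besides $q$, they involve Hecke parameters $\kappa_0,\kappa,\kappa_n$, Baxterization parameters $\upsilon_0,\upsilon_n$ and spin parameters $\psi_0,\psi_n$. The Weyl group $W_0$ of type $C_n$ acts on their solutions.

Put $\eta(m)=1$ for $m>0$ and $\eta(m)=-1$ for $m\leq 0$. The main theorem of Stokman and Vlaar \cite[Thm.~5.10]{SV} states that, for generic parameters, a nonzero $W_0$-invariant Laurent polynomial solution exists precisely when $\psi_0\psi_n$ is one of the numbers
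\begin{equation}\label{xi}
\xi_m:=q^{-m}\bigl(\kappa_0\kappa_n\kappa^{n-1}\bigr)^{\eta(m)},\qquad m\in\Z.
\end{equation}
The solution is then unique up to a scalar, and is given explicitly in terms of the nonsymmetric Koornwinder polynomial $P_{\bm m}$ of degree $\bm m=(m,\ldots,m)$. In this paper we reprove the theorem, and extend the existence criterion to all nonzero values of the parameters (Theorem \ref{main}).

\subsection{Nonsymmetric Koornwinder polynomials and earlier work}
The proof in \cite{SV} realizes the spin representation as a principal series module. It then applies the nonsymmetric difference Cherednik--Matsuo correspondence, adapted from \cite{St1}, to pass to a spectral problem for $n$ commuting $Y$-operators. That problem is solved using the basis of nonsymmetric Koornwinder polynomials \cite{Sa}, together with a criterion for such a polynomial to be fixed by a simple reflection.

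The construction of solutions from one distinguished component appears in the work of Kasatani and Takeyama \cite{KT} and, with boundaries, of Kasatani \cite{Ka}. It is applied to open exclusion processes in \cite{CGGW}, and combinatorial formulas for the components are given in \cite{CMW,CGR}. Shigechi \cite{Sh} obtains solutions at special parameters for a differently normalized $R$-matrix. Closest to the present setting, after \cite{SV}, is the paper of Finn and Vanicat \cite{FV}. They construct the solutions in matrix product form, using the Gallavotti--Cohen symmetry to reach one of the two signs of $m$.

\subsection{The Coxeter element}
Our proof uses a single operator, the Coxeter element $A=D_0D_1\cdots D_n$ formed from Noumi's difference-reflection operators. It has three steps.
\begin{enumerate}
\item[{\bf 1.}] Solutions correspond to permutation invariant Laurent polynomials $\phi$ with $A\phi=\psi_0\psi_n\phi$ (Proposition \ref{reduction}).
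\item[{\bf 2.}] The coefficient of one power of one variable in this equation forces $\psi_0\psi_n=\xi_m$ for some $m$ (Proposition \ref{necessity}).
\item[{\bf 3.}] When the Hecke and Baxterization parameters equal $1$, we can take $\phi=(t_1\cdots t_n)^m$. This eigenfunction survives a small change of the parameters, and hence one exists for all parameters (Proposition \ref{existence}).
\end{enumerate}
These steps use only the Hecke relations for the $D_i$, and they prove the existence criterion. Koornwinder polynomials enter afterwards, through their definition, to identify $\phi$ with $P_{\bm m}$.

Step 1 is a special case of the correspondences of \cite{KT,Ka,St1,SV}, for which we give a direct verification. Step 2 is a one-variable substitute for the triangularity of the $Y$-operators \cite[\S 4]{St0}; extracting a top coefficient in one variable is a familiar device for quantum KZ equations, see, e.g., \cite{DF}. The specialization in Step 3 was used by Sahi \cite[Thm.~6.1]{Sa} to prove uniqueness of eigenfunctions. Here it gives their existence and symmetry.

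\subsection*{Notational conventions}
We fix $n\geq 2$ and write $\cR=\C[t_1^{\pm1},\ldots,t_n^{\pm1}]$. An element of $\cR$ is called \emph{symmetric} if it is invariant under permutations of the variables; invariance under inversions is not required. The parameters
\[
p=(q^{\frac12},\kappa_0,\kappa,\kappa_n,\upsilon_0,\upsilon_n)\in(\C^*)^6,\qquad \psi_0,\psi_n\in\C^*
\]
are arbitrary unless stated otherwise. We put $\psi=\psi_0\psi_n$, and $\kappa_i=\kappa$ for $1\leq i<n$. All normalizations agree with \cite{SV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The affine Hecke algebra and two representations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Generators and relations}
The affine Hecke algebra $H(\underline\kappa)$ of type $\widetilde C_n$ has generators $T_0,\ldots,T_n$, quadratic relations $(T_i-\kappa_i)(T_i+\kappa_i^{-1})=0$, and braid relations
\begin{align*}
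T_iT_{i+1}T_iT_{i+1}&=T_{i+1}T_iT_{i+1}T_i, && i=0,\,n-1,\\
T_iT_{i+1}T_i&=T_{i+1}T_iT_{i+1}, && 1\leq i\leq n-2,\\
T_iT_j&=T_jT_i, && |i-j|\geq 2.
\end{align*}
The simple reflections $s_0,\ldots,s_n$ of the affine Weyl group $W=W_0\ltimes\Z^n$ act on functions of $\bm t=(t_1,\ldots,t_n)$ by the substitutions
\[
s_0: t_1\mapsto q/t_1,\qquad s_i: t_i\leftrightarrow t_{i+1}\quad(1\leq i<n),\qquad s_n: t_n\mapsto 1/t_n.
\]
The subgroup $W_0$ is generated by $s_1,\ldots,s_n$.

\subsection{Spin representation}
Let $(v_+,v_-)$ be a basis of $\C^2$, and order tensor product bases lexicographically. The spin representation $\rho$ of $H(\underline\kappa)$ on $V=(\C^2)^{\otimes n}$ is given by
\begin{gather*}
\rho(T_0)=\begin{pmatrix}\kappa_0-\kappa_0^{-1}&\psi_0\\ \psi_0^{-1}&0\end{pmatrix}_{1},\qquad
\rho(T_n)=\begin{pmatrix}0&\psi_n^{-1}\\ \psi_n&\kappa_n-\kappa_n^{-1}\end{pmatrix}_{n},\\
\rho(T_i)=\begin{pmatrix}\kappa&0&0&0\\0&0&1&0\\0&1&\kappa-\kappa^{-1}&0\\0&0&0&\kappa\end{pmatrix}_{i,i+1}\qquad(1\leq i<n),
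\end{gather*}
where the subscripts indicate tensor legs. Put $u_0=\psi_nv_-$ and $u_1=v_+$. We use the basis $u_\epsilon=u_{\epsilon_1}\otimes\cdots\otimes u_{\epsilon_n}$ of $V$, indexed by words $\epsilon\in\{0,1\}^n$. Introduce the moves
\[
(1\cdots)\xrightarrow{\,0\,}(0\cdots),\qquad
(\cdots01\cdots)\xrightarrow{\,i\,}(\cdots10\cdots),\qquad
(\cdots0)\xrightarrow{\,n\,}(\cdots1),
\]
where the middle move ($1\leq i<n$) takes place in positions $i,i+1$. Set $z_0=\psi$ and $z_1=\cdots=z_n=1$. For each move $\epsilon\xrightarrow{i}\epsilon'$ we have
\begin{equation}\label{spin}
\rho(T_i)u_{\epsilon'}=z_iu_\epsilon,\qquad
\rho(T_i)u_\epsilon=z_i^{-1}u_{\epsilon'}+(\kappa_i-\kappa_i^{-1})u_\epsilon.
\end{equation}
In the remaining case, where $1\leq i<n$ and $\epsilon_i=\epsilon_{i+1}$, we have $\rho(T_i)u_\epsilon=\kappa u_\epsilon$.

\subsection{Polynomial representation}
Put $x_0=q^{\frac12}/t_1$, $x_n=t_n$ and $x_i=t_i/t_{i+1}$ for $1\leq i<n$, so that $s_i$ inverts $x_i$ for $0\leq i\leq n$. Define
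\[
b_i=\frac{\kappa-\kappa^{-1}x_i}{1-x_i}\quad(1\leq i<n),\qquad
b_i=\frac{\kappa_i+(\upsilon_i-\upsilon_i^{-1})x_i-\kappa_i^{-1}x_i^2}{1-x_i^2}\quad(i=0,n).
\]
In both cases
\begin{equation}\label{limits}
b_i\to\kappa_i\quad\text{as }x_i\to0,\qquad\quad b_i\to\kappa_i^{-1}\quad\text{as }x_i\to\infty.
\end{equation}
Noumi's operators are
\begin{equation}\label{D}
D_i=\kappa_i^{-1}+b_i(s_i-1),\qquad 0\leq i\leq n.
\end{equation}

For $M\geq0$ let $\cR_M\subset\cR$ be the span of the monomials whose exponents all lie in $[-M,M]$. For a monomial $g$, the ratio $s_ig/g$ is an integer power of $x_i$, and an even one if $i=0,n$. Summing a geometric series shows that the exponent vectors of $D_ig$ lie on the segment joining those of $g$ and $s_ig$. Hence $D_i$ preserves $\cR_M$, and its matrix entries in the monomial basis are Laurent polynomials in $p$.

We use Noumi's result \cite{N} (see also \cite[\S 2.4]{Sa}) that $\varpi(T_i)=D_i$ defines a representation $\varpi$ of $H(\underline\kappa^{-1})$ on $\cR$. That is, the $D_i$ satisfy the braid relations and $(D_i-\kappa_i^{-1})(D_i+\kappa_i)=0$. These identities are Laurent polynomial in $p$, so they hold for every $p$. In particular,
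\begin{equation}\label{Dinv}
D_i^{-1}=D_i+\kappa_i-\kappa_i^{-1}=\kappa_i+b_i(s_i-1).
\end{equation}
Since $b_i\neq0$, an element $\phi\in\cR$ is symmetric if and only if $D_i\phi=\kappa^{-1}\phi$ for $1\leq i<n$.

\subsection{Braid identities}
Set
\[
A_j=D_jD_{j+1}\cdots D_n\quad(0\leq j\leq n),\qquad A_{n+1}=1,\qquad A=A_0.
\]
The following are standard consequences of the braid relations.

\begin{lem}\label{braid}
\leavevmode
\begin{enumerate}
\item[{\bf (i)}] $D_iA_j=A_jD_i$ if $j\geq i+2$.
\item[{\bf (ii)}] $D_iA_j=A_jD_{i-1}$ if $j<i$ and $2\leq i<n$.
\item[{\bf (iii)}] $D_iA_{i+1}A_i=A_{i+1}A_iD_{n-1}$ if $1\leq i<n$.
\item[{\bf (iv)}] The power $A^n$ commutes with $D_1,\ldots,D_{n-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is clear, and (ii) follows from $D_iD_{i-1}D_i=D_{i-1}D_iD_{i-1}$. For $i=n-1$, part (iii) is a braid relation. For $i<n-1$ we have $A_{i+1}A_i=D_{i+1}D_iA_{i+2}A_{i+1}$, so by downward induction
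\[
D_iA_{i+1}A_i=D_{i+1}D_i\,D_{i+1}A_{i+2}A_{i+1}=A_{i+1}A_iD_{n-1}.
\]
Finally, $A^2=(D_0D_1D_0)A_2A_1$ and $D_1$ commutes with $D_0D_1D_0$, so (iii) gives $D_1A^2=A^2D_{n-1}$. Together with (ii) this yields, for $1\leq i<n$,
\[
D_iA^n=A^{i-1}D_1A^{n-i+1}=A^{i+1}D_{n-1}A^{n-i-1}=A^nD_i.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The reflection quantum KZ equations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Exchange relations}
Write $c_i=s_i(b_i)$; these are the functions called $c_i$ in \cite[\S 4.1]{SV}. The $R$-matrices ($1\leq i<n$) and $K$-matrices ($i=0,n$) of the spin chain are
\[
C_i=1+c_i^{-1}\bigl(\rho(T_i)-\kappa_i\bigr).
\]
The operators $f\mapsto C_i\,s_if$ generate an action of $W$ on $V$-valued rational functions. The reflection quantum KZ equations express invariance under the translation subgroup $\Z^n$. A $W_0$-invariant solution is therefore a function fixed by all $n+1$ generators.

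\begin{defi}
The space of $W_0$-invariant Laurent polynomial solutions of the reflection quantum KZ equations is
\[
\Sol=\{f\in\cR\otimes V \mid C_i\,s_if=f\ \text{ for }\ 0\leq i\leq n\}.
\]
\end{defi}

After applying $s_i$, the $i$th equation reads $(\rho(T_i)-\kappa_i)f=b_i(s_if-f)$. By \eqref{Dinv} this is $\rho(T_i)f=D_i^{-1}f$. Write $f=\sum_\epsilon f_\epsilon\otimes u_\epsilon$. For a move $\epsilon\xrightarrow{i}\epsilon'$, formulas \eqref{spin} and \eqref{Dinv} show that the coefficients of $u_\epsilon$ and of $u_{\epsilon'}$ give the same condition, namely $D_if_\epsilon=z_if_{\epsilon'}$. Hence $f\in\Sol$ if and only if it satisfies the exchange relations (cf.\ \cite[\S 2.2]{FV})
\begin{align}
D_if_\epsilon&=\kappa^{-1}f_\epsilon && (1\leq i<n,\ \epsilon_i=\epsilon_{i+1}),\label{equal}\\
D_if_{\cdots01\cdots}&=f_{\cdots10\cdots} && (1\leq i<n,\ \text{positions } i,i+1),\label{hop}\\
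D_nf_{\cdots0}&=f_{\cdots1},\label{right}\\
D_0f_{1\cdots}&=\psi f_{0\cdots}.\label{left}
\end{align}

\subsection{Reduction to a scalar equation}
For $\phi\in\cR$ define
\begin{equation}\label{F}
F(\phi)=\sum_{\epsilon\in\{0,1\}^n}A_n^{\epsilon_n}\cdots A_2^{\epsilon_2}A_1^{\epsilon_1}\phi\otimes u_\epsilon.
\end{equation}

\begin{prop}\label{reduction}
The map $F$ restricts to a linear isomorphism
\[
\{\phi\in\cR\mid \phi\text{ is symmetric and }A\phi=\psi\phi\}\overset{\sim}{\longrightarrow}\Sol.
\]
\end{prop}
\begin{proof}
The map is injective, because $\phi$ is the coefficient of $u_{0\cdots0}$ in $F(\phi)$.

Let $f\in\Sol$ and put $\phi=f_{0\cdots0}$. By \eqref{right} and \eqref{hop},
\[
A_jf_{\epsilon_1\cdots\epsilon_{j-1}00\cdots0}=f_{\epsilon_1\cdots\epsilon_{j-1}10\cdots0}\qquad(1\leq j\leq n),
\]
so $f=F(\phi)$. Moreover $\phi$ is symmetric by \eqref{equal}, and $A\phi=D_0f_{10\cdots0}=\psi\phi$ by \eqref{left}.

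Conversely, let $\phi$ be symmetric with $A\phi=\psi\phi$, and put $f=F(\phi)$. Relation \eqref{right} holds since $A_n=D_n$. Relation \eqref{left} holds since $D_0$ commutes with $A_2,\ldots,A_n$ and $D_0A_1\phi=\psi\phi$. Now let $1\leq i<n$ and $h=A_{i-1}^{\epsilon_{i-1}}\cdots A_1^{\epsilon_1}\phi$. Lemma \ref{braid}(ii) and induction on $i$ give
\begin{equation}\label{partial}
D_kh=\kappa^{-1}h,\qquad i\leq k<n.
\end{equation}
As $D_i$ commutes with $A_{i+2},\ldots,A_n$, relations \eqref{equal} and \eqref{hop} reduce to
\[
D_ih=\kappa^{-1}h,\qquad D_iA_{i+1}A_ih=\kappa^{-1}A_{i+1}A_ih,\qquad D_iA_{i+1}h=A_ih.
\]
The first two follow from \eqref{partial} and Lemma \ref{braid}(iii). The third is the definition of $A_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Laurent polynomial solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Symmetric eigenfunctions of the Coxeter element}
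We show that the eigenvalues of $A$ admitting a symmetric eigenfunction are exactly the numbers $\xi_m$ of \eqref{xi}.

\begin{prop}\label{necessity}
Let $\phi\in\cR_M$ be nonzero and symmetric, with $A\phi=\xi\phi$ for some $\xi\in\C$. Then $\xi=\xi_m$ for an integer $m$ with $|m|\leq M$.
\end{prop}
\begin{proof}
Let $m$ be the last term of the sequence $0,1,-1,2,-2,\ldots$ that occurs as the exponent of a variable in $\phi$. Then $|m|\leq M$ and $\phi\in\cR_{|m|}$. Write $\eta=\eta(m)$. We compare the coefficients of $t_1^{-m}$ in
\begin{equation}\label{eigen}
A_1\phi=\xi D_0^{-1}\phi.
\end{equation}

We regard the coefficient of a power of $t_j$ as a function of $n-1$ arguments, namely the other variables in their natural order. By symmetry, the coefficient $\phi_m\neq0$ of $t_j^m$ in $\phi$ does not depend on $j$. Let $\ell_j(g)$ denote the coefficient of $t_j^{-m}$ in $g$. Then
\begin{equation}\label{ell}
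\ell_j(s_jg)=\ell_{j+1}(g)\quad(1\leq j<n),\qquad \ell_n(s_n\phi)=\phi_m,\qquad \ell_1(s_0\phi)=q^m\phi_m.
\end{equation}
For $g\in\cR_{|m|}$ we have $\ell_j(g)=\lim t_j^mg$, where $t_j\to0$ if $m>0$ and $t_j\to\infty$ if $m\leq0$. By \eqref{limits}, this limit sends $b_j$ to $\kappa_j^{\eta}$ and, when $j=1$, sends $b_0$ to $\kappa_0^{-\eta}$. Since the $D_i$ and $s_i$ preserve $\cR_{|m|}$, formulas \eqref{D} and \eqref{Dinv} give
\begin{align*}
\ell_j(A_j\phi)&=\kappa_j^{\eta}\,\ell_j(s_jA_{j+1}\phi)+(\kappa_j^{-1}-\kappa_j^{\eta})\,\ell_j(A_{j+1}\phi)\qquad(1\leq j\leq n),\\
\ell_1(D_0^{-1}\phi)&=\kappa_0^{-\eta}\,\ell_1(s_0\phi)+(\kappa_0-\kappa_0^{-\eta})\,\ell_1(\phi).
\end{align*}
In both lines the last term is zero. For $m\leq0$ this is because $\eta=-1$. For $m>0$ it is because $t_j^{-m}$ does not occur in $\phi$, and $A_{j+1}$ acts only on the variables $t_{j+1},\ldots,t_n$. Applying $\ell_1$ to \eqref{eigen} and using \eqref{ell}, we obtain
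\[
(\kappa^{n-1}\kappa_n)^{\eta}\phi_m=\xi\,\kappa_0^{-\eta}q^m\phi_m.
\]
Hence $\xi=\xi_m$.
\end{proof}

\begin{prop}\label{existence}
For every $m\in\Z$ and every $p\in(\C^*)^6$ there is a nonzero symmetric $\phi\in\cR_{|m|}$ with $A\phi=\xi_m\phi$.
\end{prop}
\begin{proof}
We restrict all operators to the finite dimensional space $L=\cR_{|m|}$. The claim is that the linear map
\[
L\to L^{\oplus n},\qquad \phi\mapsto\bigl((A-\xi_m)\phi,\ (s_1-1)\phi,\ \ldots,\ (s_{n-1}-1)\phi\bigr)
\]
is not injective, that is, that its maximal minors vanish. These minors are Laurent polynomials in $p$. It therefore suffices to prove the claim for $p$ in a Euclidean neighbourhood of $p_*=(2,1,1,1,1,1)$.

At $p_*$ we have $q=4$ and $D_i=s_i$, so that
\[
(Ag)(\bm t)=g(t_2,\ldots,t_n,t_1/4),\qquad (A^ng)(\bm t)=g(\bm t/4).
\]
The only monomial of total degree $nm$ in $L$ is $(t_1\cdots t_n)^m$. Thus $4^{-nm}$ is a simple root of the characteristic polynomial of $A^n$. A simple eigenvalue stays simple under small perturbations, and its eigenvector can be chosen continuously. So for $p$ near $p_*$ there is a nonzero $\phi_p\in L$ that spans an eigenspace of $A^n$, depends continuously on $p$, and equals $(t_1\cdots t_n)^m$ at $p_*$.

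By Lemma \ref{braid}(iv), the operators $D_1,\ldots,D_{n-1}$ and $A$ commute with $A^n$. Hence $\phi_p$ is an eigenvector of each of them, with eigenvalues continuous in $p$. The eigenvalue of $D_i$ lies in $\{\kappa^{-1},-\kappa\}$ and equals $1$ at $p_*$. So it is $\kappa^{-1}$ near $p_*$, and $\phi_p$ is symmetric there. By Proposition \ref{necessity}, the eigenvalue of $A$ then lies in $\{\xi_k\mid |k|\leq|m|\}$. At $p_*$ this eigenvalue is $4^{-m}$, while the finitely many $\xi_k$ take the distinct values $4^{-k}$. By continuity it is $\xi_m$ near $p_*$.
\end{proof}

\subsection{Solutions in terms of nonsymmetric Koornwinder polynomials}
We recall the definition of the polynomials in the conventions of \cite[\S 5.2]{SV}. For $1\leq i\leq n$ and $\lambda\in\Z^n$ set
\begin{align*}
Y_i&=T_{i-1}^{-1}\cdots T_1^{-1}\,(T_0T_1\cdots T_n)\,T_{n-1}\cdots T_i,\\
\gamma_{\lambda,i}&=q^{\lambda_i}(\kappa_0\kappa_n)^{-\eta(\lambda_i)}
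\prod_{j<i}\kappa^{\eta(\lambda_j-\lambda_i)}\prod_{j>i}\kappa^{-\eta(\lambda_i-\lambda_j)}\prod_{j\neq i}\kappa^{-\eta(\lambda_i+\lambda_j)}.
\end{align*}
As in \cite{SV}, the parameters are called \emph{generic} if the vectors $(\gamma_{\lambda,1},\ldots,\gamma_{\lambda,n})$, $\lambda\in\Z^n$, are pairwise distinct. In that case
\begin{equation}\label{line}
\{g\in\cR\mid \varpi(Y_i)g=\gamma_{\lambda,i}^{-1}\,g\ \text{ for }\ 1\leq i\leq n\}
\end{equation}
is a line, and the monic nonsymmetric Koornwinder polynomial $P_\lambda$ is by definition its element in which $t_1^{\lambda_1}\cdots t_n^{\lambda_n}$ has coefficient $1$; see \cite[\S 6]{Sa} and \cite[\S 4]{St0}. This definition is needed only for part (ii) of the theorem.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item[{\bf (i)}] For arbitrary nonzero parameters, $\Sol\neq\{0\}$ if and only if
\begin{equation}\label{condition}
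\psi_0\psi_nq^m=\bigl(\kappa_0\kappa_n\kappa^{n-1}\bigr)^{\eta(m)}
\end{equation}
for some $m\in\Z$.
\item[{\bf (ii)}] If the parameters are generic and \eqref{condition} holds, then $\Sol=\C\,F(P_{\bm m})$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition \eqref{condition} says that $\psi=\xi_m$. So (i) follows from Propositions \ref{reduction}, \ref{necessity} and \ref{existence}.

For (ii), write a solution as $F(\phi)$ with $\phi$ symmetric and $A\phi=\xi_m\phi$. Then
\[
\varpi(Y_i)\phi=D_{i-1}^{-1}\cdots D_1^{-1}AD_{n-1}\cdots D_i\phi=\kappa^{2i-n-1}\xi_m\phi=\gamma_{\bm m,i}^{-1}\phi.
\]
Thus $\phi$ lies on the line \eqref{line} for $\lambda=\bm m$, and $\Sol\subseteq\C\,F(P_{\bm m})$. Equality holds because $\Sol\neq\{0\}$ by (i).
\end{proof}

\begin{rema}
Unlike existence, uniqueness needs a restriction on the parameters. At $q=1$ the space $\Sol$ is stable under multiplication by $\sum_j(t_j+t_j^{-1})$, so it is infinite dimensional as soon as it is nonzero.
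\end{rema}

\subsection{Principal series notation}
It remains to check that $F(P_{\bm m})$ is the expression written down in \cite[Thm.~5.10]{SV}. There the spin representation appears as the module $M_J(\zeta)$, $J=\{1,\ldots,n-1\}$, induced from the character
\[
T_i\mapsto\kappa\quad(i\in J),\qquad Y_i\mapsto\zeta_i=\psi\kappa^{n+1-2i}\quad(1\leq i\leq n)
\]
of the subalgebra generated by these $T_i$ and the $Y_i^{\pm1}$. Its standard basis is $v_w=T_w\otimes1$. Here $w$ runs through the set $W_0^J$ of shortest representatives of the cosets $W_0/S_n$, and $T_w$ is the product of generators along a reduced word for $w$. The solution is written as
\begin{equation}\label{SVformula}
\sum_{w\in W_0^J}\varpi\bigl(T_{w(w_0^J)^{-1}}\bigr)P_{\bm m}\otimes v_w,
\end{equation}
where $w_0^J$ is the signed permutation $i\mapsto-(n+1-i)$, which has length $n(n+1)/2$.

\begin{lem}
There is an isomorphism of $H(\underline\kappa)$-modules $M_J(\zeta)\to V$ that carries \eqref{SVformula} to $F(P_{\bm m})$.
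\end{lem}
\begin{proof}
Put $a_j=s_js_{j+1}\cdots s_n$ and $w_\epsilon=a_n^{\epsilon_n}\cdots a_1^{\epsilon_1}$. Let $i_1<\cdots<i_{n-k}$ and $j_1<\cdots<j_k$ be the positions of the zeros and of the ones in $\epsilon$. As a signed permutation, $w_\epsilon$ sends $(1,\ldots,n)$ to $(i_1,\ldots,i_{n-k},-j_k,\ldots,-j_1)$. So the $w_\epsilon$ are exactly the elements of $W_0^J$, and $w_{\bar\epsilon}=w_\epsilon w_0^J$, where $\bar\epsilon_i=1-\epsilon_i$. The words defining $w_\epsilon$ and $w_{\bar\epsilon}$ have $n(n+1)/2$ letters in total. This is the length of $w_\epsilon^{-1}w_{\bar\epsilon}=w_0^J$, so both words are reduced. The term of \eqref{SVformula} with $w=w_{\bar\epsilon}$ is therefore
\[
A_n^{\epsilon_n}\cdots A_1^{\epsilon_1}P_{\bm m}\otimes v_{w_{\bar\epsilon}}.
\]
On the other hand, \eqref{spin} gives
\[
\rho(T_0T_1\cdots T_n)u_{1\cdots1}=\psi u_{1\cdots1},\qquad \rho(T_{w_{\bar\epsilon}})u_{1\cdots1}=u_\epsilon.
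\]
Since $\rho(T_i)u_{1\cdots1}=\kappa u_{1\cdots1}$ for $i\in J$, the first identity implies $\rho(Y_i)u_{1\cdots1}=\zeta_iu_{1\cdots1}$. Hence $1\otimes1\mapsto u_{1\cdots1}$ extends to a module map $M_J(\zeta)\to V$. By the second identity it sends $v_{w_{\bar\epsilon}}$ to $u_\epsilon$. It is thus an isomorphism, and it matches \eqref{SVformula} with \eqref{F} term by term.
\end{proof}

\end{document}
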